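\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Exact Regularization in Wasserstein Distributionally Robust Regression: A Classification of Loss Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the losses for which regression with an intercept over a type-$p$ Wasserstein ball reduces exactly to a regularized problem. The loss need not be convex, the response may be a vector, and the form of the regularization is not prescribed. For $1<p\le\infty$ and a continuous loss with a bounded nonempty strict sublevel set, the robust value is a function of the nominal value if and only if $\|\nabla\ell\|_*^q$ is an affine function of $(\ell,\nabla\ell)$, in the sense of supergradients, where $1/p+1/q=1$. The coefficients of this equation give the robust value and the intercept correction in closed form. We then list all such losses for linear models. For one response and $p<\infty$, the list includes a new family of asymmetric losses that deforms the check loss. For several responses and $p<\infty$, it consists of the simplicial analogues of the check loss. This extends the reformulation theorem of Zhang, Mao and Wang for quantile regression. We also show that their uniqueness theorem holds for all lower semicontinuous losses when $1<p<\infty$.
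\end{abstract}

\noindent\textbf{Keywords:} Distributionally robust optimization, Quantile regression, Wasserstein distance, Regularization, Hamilton--Jacobi equation

\section{Introduction}

Quantile regression \citep{KB78} fits a linear model by minimizing the expected check loss $\ell_\alpha(z)=\max\{\alpha z,(\alpha-1)z\}$, where $\alpha\in(0,1)$. Other losses give least squares, support vector regression and many robust estimators. Consider covariates $X\in\R^d$, a response $Y\in\R^m$ and a loss $\ell:\R^m\to\R$, where $d,m\ge1$. Distributionally robust optimization (DRO) guards against errors in a reference distribution $F_0$ of $(X,Y)$ by solving
\begin{equation}\label{eq:dro}
\inf_{B\in\R^{m\times d},\,s\in\R^m}\ \sup_{F\in\B_p(F_0,\eps)}\E^F[\ell(Y-BX-s)].
\end{equation}
Here $\B_p(F_0,\eps)$ is the type-$p$ Wasserstein ball for a norm $\|\cdot\|$ on $\R^{d+m}$. It consists of the laws that can be coupled with $F_0$ so that the distance between the two vectors has $L^p$-norm at most $\eps$.

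For some losses the supremum in \eqref{eq:dro} can be replaced by a penalty on $B$. \citet[Theorem 1]{ZMW26} showed that this happens for $m=1$, $\ell=\ell_\alpha$ and every $p$. Once the intercept is optimized, the robust value for a slope $\beta$ is the nominal value plus $c_{\alpha,p}\eps\|(\beta,-1)\|_*$ for an explicit constant $c_{\alpha,p}$, and the optimal intercept moves by an explicit amount. Their Theorem 2 is a converse: for $p>1$, a convex scalar loss with such an additive formula is a check loss, up to translation and scaling.

These results leave open what happens if the loss is not convex, if the response is not scalar, or if the formula is not additive. The last case is already relevant for least squares, where the penalty is added to the square root of the risk \citep{BKM19}. We treat the three questions together. We ask only that, for each slope and radius, the robust value be \emph{some} function of the nominal value. This requirement turns out to be equivalent to a first-order differential equation for the loss, which we solve.

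\paragraph{Relation with other work.}
For $p=1$, additive formulas are known for convex Lipschitz losses \citep{SKE19} and for Lipschitz losses whose Lipschitz constant is their growth rate \citep{GCK24}. Multi-output models with $p=1$ are studied by \citet{HK18} and \citet{CP20}. Without optimizing over an intercept, \citet{WLM22} characterize the convex scalar losses that obey an additive formula, and the $p$-th powers of convex Lipschitz losses that obey a $p$-th root formula. \citet{CLT24} give sufficient conditions for the latter formula that allow nonconvex losses, and \citet{HLM26} study when a worst-case risk reduces to a one-dimensional problem. To our knowledge, no earlier converse leaves the formula unspecified.

Several of our tools are known. We use the duality of \citet{BM19} and \citet{GK23}; see \citet{BDT20} for a related treatment of location-optimized risks. The $L^q$-norm of $\nabla\ell$ is the first-order sensitivity of the robust value \citep{GCK24,BDOW21}. The proof of \citet{ZMW26} rests on the fact that the dual transform of the check loss is a translate of it, up to a constant. This is the prototype of condition (iii) in Theorem~\ref{thm:main}. The equivalence of conditions (ii) and (iii) is a form of the theory of \citet{BJ90}, and we prove it for completeness. The main new steps are the necessity of these conditions and the classification that follows.

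\paragraph{Our Contributions.}
\begin{itemize}
\item[1.] For $1<p\le\infty$, any dimension and any norm, we give a necessary and sufficient condition for exact regularization, with formulas for the value and the intercept (Theorem~\ref{thm:main}).
\item[2.] We list all losses that satisfy it in linear regression (Theorems~\ref{thm:one} and~\ref{thm:several}). Proposition~\ref{prop:p1} settles $p=1$ for coercive losses.
\item[3.] For $1<p<\infty$, we replace convexity by lower semicontinuity in the uniqueness theorem of \citet{ZMW26}, with no further hypothesis (Theorem~\ref{thm:unique}).
\end{itemize}

\paragraph{Notation.}
The conjugate exponent of $p$ is $q$, and $\|\cdot\|_*$ is the dual norm. The set $\M_p(\R)$ consists of the laws on $\R$ with finite $p$-th moment. We write $\xi\in D^+f(z)$, and call $\xi$ a \emph{supergradient}, if $f(z+h)\le f(z)+\ip{\xi}{h}+o(\|h\|)$ as $h\to0$. A function is \emph{coercive} if it tends to $+\infty$ at infinity. Two losses are \emph{equivalent} if one equals $\kappa\ell(\cdot+\tau)+\gamma$, where $\ell$ is the other and $\kappa>0$. Finally, $J_b(\theta)=\int_0^\theta e^{bu}\,du$.

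\section{Tractable reformulation}\label{sec:2}

\subsection{Exact losses}

Fix a norm on $\R^m$. For a distribution $G$ of a residual $Z\in\R^m$, the nominal and robust values are
\[
\rho_\ell(G)=\inf_{s\in\R^m}\E^G[\ell(Z-s)],\qquad
U_\eps(G)=\inf_{s\in\R^m}\ \sup_{G'\in\B_p(G,\eps)}\E^{G'}[\ell(Z-s)].
\]

\begin{definition}
A loss $\ell$ is \emph{exact} for this norm and $p$ if there is a real-valued function $\Phi$ such that $U_\eps(G)=\Phi(\rho_\ell(G),\eps)$ for all finitely supported $G$ and all $\eps>0$.
\end{definition}

No regularity or monotonicity of $\Phi$ is required. On the loss we impose the following condition.

\begin{assumption}\label{as:1}
The loss $\ell$ is continuous and $\inf\ell<\liminf_{\|z\|\to\infty}\ell(z)$.
\end{assumption}

The set of minimizers of $\ell$ is then nonempty and compact. The assumption covers all continuous coercive losses, and also bounded redescending ones. Some condition of this kind is needed. A bounded loss on $\R$ that equals its minimum on a half-line has $U_\eps=\rho_\ell=\min\ell$, whatever its shape elsewhere.

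\subsection{A necessary and sufficient condition}

Let $1<p\le\infty$ and $t>0$. Put $k_t(x)=x^p/(pt^{p-1})$ if $p<\infty$. If $p=\infty$, put $k_t(x)=0$ for $x\le t$ and $k_t(x)=\infty$ otherwise. The Hopf--Lax operators are
\[
Q_tf(z)=\sup_{y\in\R^m}\{f(y)-k_t(\|y-z\|)\},\qquad Q_0f=f.
\]

\begin{theorem}\label{thm:main}
Let $1<p\le\infty$ and let $\ell$ satisfy Assumption~\ref{as:1}. The following are equivalent.
\begin{enumerate}[(i)]
\item The loss $\ell$ is exact.
\item There are $a\in\R^m$ and $b,c\in\R$ such that
\begin{equation}\label{eq:pde}
\tfrac1q\|\xi\|_*^q=\ip{a}{\xi}+b\,\ell(z)+c\qquad\text{for all }z\in\R^m,\ \xi\in D^+\ell(z).
\end{equation}
\item There are $a\in\R^m$ and $b,c\in\R$ such that, with $T(\theta)=J_{-(q-1)b}(\theta)$,
\begin{equation}\label{eq:wave}
Q_{T(\theta)}\ell=e^{b\theta}\ell(\cdot+\theta a)+cJ_b(\theta)\qquad\text{for all }\theta\ge0.
\end{equation}
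\end{enumerate}
The constants in (ii) and (iii) agree. Suppose these conditions hold. Let $G$ be any distribution under which all translates of $\ell$ are integrable, and let $r=\rho_\ell(G)$. Then $v:=q(br+c)\ge0$, and for $\eps>0$,
\begin{equation}\label{eq:value}
U_\eps(G)=\begin{cases}
r+(qc)^{1/q}\eps,& b=0,\\[3pt]
\dfrac{1}{qb}\big(v^{1/p}+(q-1)b\eps\big)_+^p-\dfrac cb,& b\ne0,\ p<\infty,\\[8pt]
r+vJ_b(\eps),& p=\infty.
\end{cases}
\end{equation}
If $v>0$ and $\theta^*$ solves $v^{1/p}J_{(q-1)b}(\theta^*)=\eps$, then $s$ is an optimal robust intercept if and only if $s-\theta^*a$ is an optimal nominal intercept.
\end{theorem}

Thus an unspecified formula must be additive, of $p$-th root type, or exponential. The constant $b$ decides which, and $a$ is the direction in which the intercept moves. The solution $\theta^*$ exists whenever $v>0$ and $b\ge0$. If $a=0$, the proof shows that \eqref{eq:value} also holds for each fixed intercept, so no correction is needed.

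A convex function has supergradients only where it is differentiable, and its gradient is continuous on that set. For convex losses, (ii) therefore says that \eqref{eq:pde} holds almost everywhere with $\xi=\nabla\ell(z)$. For example, take the Euclidean norm and $p=2$. The geometric quantile loss $\|z\|+\ip{u}{z}$ of \citet{C96}, with $\|u\|<1$, satisfies \eqref{eq:pde} with $a=u$, $b=0$ and $2c=1-\|u\|^2$. Its robust value is $r+\eps(1-\|u\|^2)^{1/2}$, and its minimizer moves by $\eps u(1-\|u\|^2)^{-1/2}$.

\section{Classification for linear models}\label{sec:3}

A slope $B$ induces a norm on residuals. This norm and its dual are
\[
\|z\|_B=\min\{\|(x,y)\|:y-Bx=z\},\qquad N_B(\xi)=\|(-B^\top\xi,\xi)\|_*.
\]
The laws of $Y-BX$ under $F\in\B_p(F_0,\eps)$ form exactly the ball of radius $\eps$, for the norm $\|\cdot\|_B$, around its law under $F_0$; see \citet{WLM22} for $m=1$. Indeed, the map $(x,y)\mapsto y-Bx$ is $1$-Lipschitz. It also has a norm-preserving Borel right inverse, which lifts every perturbation of the residual at the same cost.

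We call $\ell$ \emph{exact in regression} if it is exact for every norm $\|\cdot\|_B$. This means that there are functions $\Phi_B$ such that, for every finitely supported $F_0$, every $\eps>0$ and every feasible set $\mathcal D$ of slopes, problem \eqref{eq:dro} has the value
\[
\inf_{B\in\mathcal D}\Phi_B\Big(\inf_s\E^{F_0}[\ell(Y-BX-s)],\eps\Big).
\]

\subsection{One response}

For $m=1$ and $B=\beta^\top$ we have $N_B(\xi)=|\xi|\,\|(\beta,-1)\|_*$. It is therefore enough to use the absolute value as the norm and to replace $\eps$ by $\eps\|(\beta,-1)\|_*$ in Theorem~\ref{thm:main}.

Let $1<p<\infty$ and $a\in\R$. For $h>0$, let $\xi_-(h)<0<\xi_+(h)$ be the two roots of $|\xi|^q/q-a\xi=h$. For $b\ge0$ and $c>0$, let $\ell_{a,b,c}$ be the solution of
\[
\ell(0)=0,\qquad \ell'=\xi_+(b\ell+c)\ \text{ on }(0,\infty),\qquad \ell'=\xi_-(b\ell+c)\ \text{ on }(-\infty,0).
\]
Since $|\xi_\pm(h)|$ increases sublinearly in $h$, this function is finite, convex and coercive.

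\begin{theorem}\label{thm:one}
Let $m=1$ and $1<p<\infty$. A loss satisfying Assumption~\ref{as:1} is exact in regression if and only if it is equivalent to one of the following:
\begin{enumerate}[(a)]
\item $\ell_{a,b,c}$, with $a\in\R$, $b\ge0$ and $c>0$;
\item $(|z|-\delta)_+^p$, with $\delta\ge0$;
\item $-\dist(z,K)^p$, with $K\subset\R$ nonempty and closed.
\end{enumerate}
The formula is additive exactly in case (a) with $b=0$, that is, for the losses equivalent to a check loss.
\end{theorem}

Case (b), and case (a) with $a=0$ and $b>0$, are among the losses found by \citet{WLM22}. Case (c) consists of bounded nonconvex losses such as $-(1-|z|)_+^p$. The losses in case (a) with $a\ne0$ and $b>0$ appear to be new. They have a kink at the origin, as the check loss does, but grow like $|z|^p$.

For instance, let $p=2$, $a=\alpha-1/2$ and $c=\alpha(1-\alpha)/2$. The loss solves $(\ell'-\alpha)(\ell'-\alpha+1)=2b\ell$, and it is $\ell_\alpha$ when $b=0$. Fix a slope $\beta$ with nominal value $r$, and put $\bar\eps=\eps\|(\beta,-1)\|_*$ and $v=\alpha(1-\alpha)+2br$. For $b>0$, the robust value and the shift of the intercept are
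\[
r+\bar\eps\sqrt v+\frac b2\,\bar\eps^{\,2}
\qquad\text{and}\qquad
\frac{2\alpha-1}{2b}\log\Big(1+\frac{b\bar\eps}{\sqrt v}\Big).
\]

\subsection{Several responses}

Let $\xi_0,\dots,\xi_m$ be the vertices of a simplex $\Delta\subset\R^m$ with the origin in its interior. Write $0=\sum_i\pi_i\xi_i$ with $\pi_i>0$ and $\sum_i\pi_i=1$. We call
\[
\ell_\Delta(z)=\max_{0\le i\le m}\ip{\xi_i}{z}
\]
a \emph{simplicial check loss}. Such gauges are known in location theory; see, e.g., \citet{CJ24}. Define $C_p(B)>0$ and the unique vector $a_B\in\R^m$ by
\[
C_p(B)^q=\sum_{i=0}^m\pi_iN_B(\xi_i)^q,\qquad
q\ip{a_B}{\xi_i}=N_B(\xi_i)^q-C_p(B)^q\quad(0\le i\le m).
\]

\begin{theorem}\label{thm:several}
Let $\ell$ satisfy Assumption~\ref{as:1}.
\begin{enumerate}[(a)]
\item If $m\ge2$ and $1<p<\infty$, then $\ell$ is exact in regression if and only if it is equivalent to some $\ell_\Delta$.
\item If $m\ge1$ and $p=\infty$, then $\ell$ is exact in regression if and only if it is equivalent to some $\ell_\Delta$ or to some $(e^{\lambda\ell_\Delta}-1)/\lambda$ with $\lambda\ne0$.
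\end{enumerate}
For $\ell=\ell_\Delta$, any $m\ge1$, any $1<p\le\infty$ and any $F_0$ with finite mean, problem \eqref{eq:dro} has the same value as the convex program
\begin{equation}\label{eq:simplex}
\inf_{B,\bar s}\big\{\E^{F_0}[\ell_\Delta(Y-BX-\bar s)]+\eps\,C_p(B)\big\}.
\end{equation}
A pair $(B,\bar s)$ solves \eqref{eq:simplex} if and only if $(B,\bar s+\eps C_p(B)^{1-q}a_B)$ solves \eqref{eq:dro}.
\end{theorem}

For $m=1$ and $\Delta=[\alpha-1,\alpha]$, we get $C_p(B)=(\alpha^q(1-\alpha)+\alpha(1-\alpha)^q)^{1/q}\|(\beta,-1)\|_*$. The last part of the theorem is then Theorem 1 of \citet{ZMW26} for $p>1$. Part (a) shows that their phenomenon is more rigid for several responses than for one. For finite $p$ every exact formula is additive, and even the squared Euclidean loss and the geometric quantile loss are not exact in regression.

\subsection{The type-1 ball}

For $p=1$ no differential equation arises. The known sufficient condition \citep{GCK24} is also necessary.

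\begin{proposition}\label{prop:p1}
Let $p=1$, fix a norm on $\R^m$, and let $\ell$ be continuous and coercive. Put $\Lambda=\limsup_{\|z\|\to\infty}\ell(z)/\|z\|$. Then $\ell$ is exact if and only if $\Lambda<\infty$ and $\ell$ is $\Lambda$-Lipschitz. In that case $U_\eps=\rho_\ell+\Lambda\eps$.
\end{proposition}

\section{Uniqueness of the check loss}\label{sec:4}

Theorem 2 of \citet{ZMW26} is stated with the supremum taken before the infimum over $s$ is resolved, that is, for $\sup_G\rho_\ell(G)$. For nonconvex losses this need not equal $U_\eps$, so it requires a separate argument. Assumption~\ref{as:1} is not needed here.

\begin{theorem}\label{thm:unique}
Let $1<p<\infty$, and let $\ell:\R\to\R$ be lower semicontinuous with $\rho_\ell$ real-valued on $\M_p(\R)$. There is $C>0$ such that
\begin{equation}\label{eq:maxmin}
\sup_{G\in\B_p(G_0,\eps)}\rho_\ell(G)=\rho_\ell(G_0)+C\eps\qquad\text{for all }G_0\in\M_p(\R),\ \eps\ge0,
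\end{equation}
if and only if $\ell$ is equivalent to a check loss.
\end{theorem}

Lower semicontinuity cannot be dropped. Raising $\ell_\alpha$ at one point changes $\E^G[\ell_\alpha(Z-s)]$ for at most countably many $s$, so it does not change $\rho_{\ell_\alpha}$.

\section{Conclusion}

Under Assumption~\ref{as:1} and for $1<p\le\infty$, exact regularization is equivalent to equation \eqref{eq:pde}, and Theorems~\ref{thm:one} and~\ref{thm:several} list the exact losses of linear regression. We have not classified discontinuous losses, or noncoercive losses when $p=1$. For the max--min value of a nonconvex loss, we have treated only the additive scalar case with $1<p<\infty$.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}

\section{Proofs of the Main Results}

\subsection{Preliminaries}

For $p<\infty$ we use the following duality \citep[Theorem 1]{BM19}. If $f$ is continuous, bounded below and $G$-integrable, and $\eps>0$, then
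\begin{equation}\label{eq:BM}
\sup_{G'\in\B_p(G,\eps)}\E^{G'}[f]=\inf_{\lambda\ge0}\Big\{\lambda\eps^p+\E^G\Big[\sup_y\{f(y)-\lambda\|y-Z\|^p\}\Big]\Big\}.
\end{equation}
For $p=\infty$, the left side equals $\E^G[Q_\eps f]$ by measurable selection. Hence, for $1<p\le\infty$,
\begin{equation}\label{eq:dual}
\sup_{G'\in\B_p(G,\eps)}\E^{G'}[\ell(Z-s)]=\inf_{t>0}\big\{k_t(\eps)+\E^G[Q_t\ell(Z-s)]\big\}.
\end{equation}
The function $Q_tf$ is nondecreasing in $t$. Also $\sup_{x\ge0}\{\sigma x-k_t(x)\}=t\sigma^q/q$ for $\sigma\ge0$, and for $\kappa>0$,
\begin{equation}\label{eq:rules}
Q_tQ_u=Q_{t+u},\qquad Q_t\big(\kappa f(\cdot+\tau)+\gamma\big)=\kappa\,(Q_{t\kappa^{q-1}}f)(\cdot+\tau)+\gamma.
\end{equation}
Since $T(\theta_1+\theta_2)=T(\theta_1)+e^{-(q-1)b\theta_1}T(\theta_2)$, these rules show that \eqref{eq:wave} holds for all $\theta$ once it holds for small $\theta$.

Suppose $\ell$ is continuous and $Q_t\ell$ is finite at one point for some $t>0$. If $p<\infty$, then $\ell(z)\le C(1+\|z\|^p)$ for some $C$. It follows, for every $1<p\le\infty$, that there is $t_0>0$ such that the maximizers in $Q_t\ell(z)$ exist for $t\le t_0$, are locally bounded, and approach $z$ locally uniformly as $t\to0$. In particular,
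\begin{equation}\label{eq:cont}
(t,z)\mapsto Q_t\ell(z)\ \text{ is continuous on }[0,t_0]\times\R^m.
\end{equation}

\begin{lemma}\label{lem:stab}
If $\ell$ satisfies Assumption~\ref{as:1} and $\ell=\kappa\ell(\cdot+\tau)+\gamma$ with $\kappa\in\R$, then $(\kappa,\tau,\gamma)=(1,0,0)$.
\end{lemma}
\begin{proof}
Since $\ell$ is not constant, $\kappa\ne0$. Iterating gives $\ell=\kappa^2\ell(\cdot+2\tau)+\gamma'$. The compact set of minimizers is then invariant under translation by $2\tau$, so $\tau=0$. As $\ell$ takes at least two values, $\kappa=1$ and $\gamma=0$.
\end{proof}

The next lemma is a standard mean value argument.

\begin{lemma}\label{lem:mv}
Let $f$ be continuous on an open convex set $\Omega\subseteq\R^n$. For $e\ne0$, let $\Gamma_e=\{\ip{\xi}{e}:\xi\in D^+f(z),\ z\in\Omega\}$.
\begin{enumerate}[(a)]
\item If $\Gamma_e\subseteq(-\infty,K]$, then every function $u\mapsto f(z+ue)-Ku$ is nonincreasing.
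\item If $\Gamma_e$ has empty interior, then every function $u\mapsto f(z+ue)$ is convex.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $\psi\in C^1[u_0,u_1]$ and $f(z+ue)-\psi(u)$ is larger at some interior point than at both endpoints. Maximize $f(z+ue+y)-\psi(u)-j\|y\|_2^2$ over $u\in[u_0,u_1]$ and $y$ in a small closed ball of $e^\perp$. For large $j$ the maximum is interior, so $\psi'(u)\in\Gamma_e$ for some $u$.

For (a) we may assume $K=0$. If $f(z+u_0e)<f(z+\bar ue)$ with $u_0<\bar u$, take $u_1$ slightly larger than $\bar u$. Choose $\psi$ with $\psi'>0$ that is almost constant on $[u_0,\bar u]$ and large at $u_1$. This gives a positive element of $\Gamma_e$. For (b), if convexity fails, then some affine $\psi$ qualifies, and so do all affine functions with nearby slopes. Thus $\Gamma_e$ contains an interval.
\end{proof}

The following lemma turns a relation between optimal values into a relation between losses. Let $G_0$ be finitely supported. We say that a property holds \emph{near} $G_0$ if, for any points $z_1,\dots,z_n$, it holds for $G_w=G_0+\sum_iw_i(\delta_{z_i}-G_0)$ for all sufficiently small $w\in(0,\infty)^n$.

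\begin{lemma}\label{lem:tangent}
Let $\mathcal F$ and $\mathcal H$ be subsets of $C(\R^m)$ that are compact for locally uniform convergence, with no constant function in $\mathcal F$. Suppose that, for some function $\Psi$,
\[
\min_{\psi\in\mathcal H}\E^G[\psi]=\Psi\Big(\min_{\phi\in\mathcal F}\E^G[\phi]\Big)\qquad\text{near }G_0.
\]
Then $\psi=\kappa\phi+\gamma$ for some $\phi\in\mathcal F$, $\psi\in\mathcal H$ and $\kappa,\gamma\in\R$.
\end{lemma}
\begin{proof}
Let $(z_i)$ be dense in $\R^m$, and write $\bar\phi=\phi-\E^{G_0}[\phi]$. Fix $n$. The functions $f(w)=\min_{\mathcal F}\E^{G_w}[\phi]$ and $h(w)=\min_{\mathcal H}\E^{G_w}[\psi]$ are concave, and $h=\Psi\circ f$ on a nonempty open set. Take a point $w$ of this set where both are differentiable, and minimizers $\phi_n,\psi_n$ at $w$. Then
\[
\nabla f(w)=(\bar\phi_n(z_i))_{i\le n},\qquad \nabla h(w)=(\bar\psi_n(z_i))_{i\le n}.
\]
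These vectors are linearly dependent. Indeed, suppose $\nabla f(w)\ne0$ and $e\perp\nabla f(w)$. By the intermediate value theorem there are points $w+ue+o(u)$, as $u\to0$, at which $f=f(w)$. At these points $h=h(w)$, so $e\perp\nabla h(w)$.

Therefore $\bar\phi_n(z_i)\bar\psi_n(z_j)=\bar\phi_n(z_j)\bar\psi_n(z_i)$ for $i,j\le n$. Along a subsequence, $\phi_n\to\phi\in\mathcal F$ and $\psi_n\to\psi\in\mathcal H$. By density, $\bar\phi(x)\bar\psi(y)=\bar\phi(y)\bar\psi(x)$ for all $x,y$. Since $\bar\phi\not\equiv0$, the function $\bar\psi$ is a multiple of $\bar\phi$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:2}}

We prove (i)$\Rightarrow$(iii) and (ii)$\Leftrightarrow$(iii). We then derive \eqref{eq:value} from (iii), which gives (i).

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i)$\Rightarrow$(iii)]
Assume $\ell(0)=\min\ell=0$. Since $U_1(\delta_0)<\infty$, \eqref{eq:dual} shows that \eqref{eq:cont} holds. Choose $L>0$ such that $S=\{s:\ell(-s)\le2L\}$ is compact. Then
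\begin{equation}\label{eq:loc}
G(\{0\})\ge\tfrac12\ \text{ and }\ \E^G[\ell(Z-s)]\le L\qquad\text{imply}\qquad s\in S.
\end{equation}

\emph{Step 1: a reference distribution.} Choose $x$ with $\|x\|$ larger than the diameter of the set of minimizers. Choose $\omega\in(0,1/4)$ with $\omega\ell(ux)<L$ for all $u\in[0,1]$. Let $G^u=(1-\omega)\delta_0+\omega\delta_{ux}$ and $g(u)=\rho_\ell(G^u)$. By \eqref{eq:loc}, $g(u)$ is a minimum over $S$. So $g$ is continuous, and $g(0)=0<g(1)$.

Let $u_0$ minimize $g(u)-ug(1)/2$ on $[0,1]$. Then $u_0<1$, and $g(u_0+h)\ge g(u_0)+hg(1)/2$ for small $h>0$. Put $G_0=G^{u_0}$. Since $k_t(h)=o(h)$, for each $t>0$ and small $h$ we have
\begin{equation}\label{eq:strict}
\rho_{Q_t\ell}(G_0)\ge g(u_0+h)-\omega k_t(h\|x\|)>\rho_\ell(G_0).
\end{equation}

\emph{Step 2: self-similarity at arbitrarily small times.} Fix $t_1\in(0,t_0]$. By \eqref{eq:strict}, there is $L'$ with
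\[
\rho_\ell(G_0)<L'<\min\{L,\rho_{Q_{t_1}\ell}(G_0)\}.
\]
By \eqref{eq:cont}, we can choose $\bar s$, then $\bar t<t_1$, and then $\eps>0$, so that $k_{\bar t}(\eps)+\E^{G_0}[Q_{\bar t}\ell(Z-\bar s)]<L'$. This inequality persists near $G_0$. Hence, near $G_0$,
\[
G(\{0\})\ge\tfrac12,\qquad \rho_\ell(G)\le U_\eps(G)<L'<\rho_{Q_{t_1}\ell}(G).
\]
The last inequality uses $Q_{t_1}\ell\ge0$ and $G_w\ge(1-\sum_iw_i)G_0$.

Consequently, in computing $\rho_\ell(G)$, and $U_\eps(G)$ through \eqref{eq:dual}, we may restrict $s$ to $S$ and $t$ to the compact interval $I=\{t\in(0,t_1]:k_t(\eps)\le L\}$. Apply Lemma~\ref{lem:tangent} with $\Psi=\Phi(\cdot,\eps)$ and
\[
\mathcal F=\{\ell(\cdot-s):s\in S\},\qquad \mathcal H=\{k_t(\eps)+Q_t\ell(\cdot-s):s\in S,\ t\in I\}.
\]
Letting $t_1\to0$, we obtain $t_n\downarrow0$, $\tau_n\in S-S$ and $\kappa_n,\gamma_n\in\R$ with
\begin{equation}\label{eq:disc}
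Q_{t_n}\ell=\kappa_n\ell(\cdot+\tau_n)+\gamma_n.
\end{equation}
Pass to a subsequence with $\tau_n\to\tau$. Evaluating \eqref{eq:disc} at two points where $\ell(\cdot+\tau)$ differs shows that $\kappa_n$ and $\gamma_n$ converge. Since $Q_{t_n}\ell\to\ell$, Lemma~\ref{lem:stab} gives $(\kappa_n,\tau_n,\gamma_n)\to(1,0,0)$.

\emph{Step 3: continuous time.} By \eqref{eq:rules} and induction on $j$, for large $n$,
\[
Q_{t_{n,j}}\ell=\kappa_n^j\ell(\cdot+j\tau_n)+\gamma_n\sum_{i=0}^{j-1}\kappa_n^i,
\qquad t_{n,j}=t_n\sum_{i=0}^{j-1}\kappa_n^{-i(q-1)}.
\]
Let $h_n=t_n+\|\tau_n\|+|\log\kappa_n|+|\gamma_n|$, so that $0<h_n\to0$. Along a subsequence,
\[
(t_n,\tau_n,\log\kappa_n,\gamma_n)/h_n\to(\sigma,a,b,c)\ne0.
\]
Take $j=\lfloor\theta/h_n\rfloor$ and use \eqref{eq:cont}. For all small $\theta$ we get
\[
Q_{\sigma T(\theta)}\ell=e^{b\theta}\ell(\cdot+\theta a)+cJ_b(\theta).
\]
If $\sigma=0$, Lemma~\ref{lem:stab} gives $a=0$ and $b=c=0$, a contradiction. So $\sigma>0$. Replacing $(\theta,a,b,c)$ by $(\sigma\theta,a/\sigma,b/\sigma,c/\sigma)$ gives \eqref{eq:wave} for small $\theta$, and hence for all $\theta$.
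\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (iii)$\Rightarrow$(ii)]
Let $\xi\in D^+\ell(z)$ and $t=T(\theta)=\theta+o(\theta)$. For $e$ with $k_1(\|e\|)<\infty$, \eqref{eq:wave} gives
\[
\ell(z)-tk_1(\|e\|)\le Q_t\ell(z-te)\le\ell(z)+t\big(b\ell(z)+c+\ip{\xi}{a-e}\big)+o(t).
\]
Letting $t\to0$ and maximizing over $e$ gives ``$\le$'' in \eqref{eq:pde}.

Now fix $\eta>0$, let $y$ be a maximizer in $Q_t\ell(z-\theta a)$, and put $h=y-z+\theta a$. As $y\to z$, for small $\theta$ we have $\ell(y)\le\ell(z)+\ip{\xi}{y-z}+\eta\|y-z\|$. Thus
\[
e^{b\theta}\ell(z)+cJ_b(\theta)=\ell(y)-k_t(\|h\|)\le\ell(z)-\theta\ip{\xi}{a}+\eta\theta\|a\|+\tfrac tq(\|\xi\|_*+\eta)^q.
\]
Letting $\theta\to0$ and then $\eta\to0$ gives ``$\ge$''.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (ii)$\Rightarrow$(iii)]
Define $V(T(\theta),z)=e^{b\theta}\ell(z+\theta a)+cJ_b(\theta)$. Let $(\omega,\zeta)$ be a supergradient of $V$ at $(T(\theta),z)$, with $\theta>0$, and put $y=z+\theta a$. Then $e^{-b\theta}\zeta\in D^+\ell(y)$. The function $V$ is differentiable along the curve $u\mapsto(T(u),y-ua)$, so
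\[
\omega T'(\theta)-\ip{\zeta}{a}=e^{b\theta}(b\ell(y)+c).
\]
With \eqref{eq:pde}, this gives
\begin{equation}\label{eq:hj}
\omega=\|\zeta\|_*^q/q.
\end{equation}
In particular, $-\omega+\ip{\zeta}{e}\le k_1(\|e\|)$ for all $e$. Lemma~\ref{lem:mv}(a) in the direction $(-1,e)$ yields $\ell(z+te)-tk_1(\|e\|)\le V(t,z)$. Hence $Q_t\ell\le V(t,\cdot)$. For $p<\infty$ it follows that $\ell(z)\le C(1+\|z\|^p)$.

For the reverse inequality, fix $z_0$, a small $t_1>0$ and $\eta>0$. For $0\le t<t_1$, let
\[
\varphi(t,z)=k_{t_1-t}(\|z-z_0\|)\ \text{ if }p<\infty,\qquad
\varphi(t,z)=\chi(\|z-z_0\|+t-t_1)\ \text{ if }p=\infty.
\]
Here $\chi$ is smooth, convex and zero on $(-\infty,0]$. If $t_1$ is small enough in the first case, or $\chi$ grows fast enough in the second, then:
\begin{itemize}
\item $V-\varphi\to-\infty$ as $\|z\|\to\infty$, uniformly in $t$;
\item $\ell-\varphi(0,\cdot)\le Q_{t_1}\ell(z_0)+\eta$.
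\end{itemize}
Moreover, $\varphi$ is convex in $z$, $\varphi(t,z_0)=0$, and $\partial_t\varphi=\|\nabla_z\varphi\|_*^q/q$ almost everywhere. Mollify $\varphi$ in $z$ with an even kernel of width $\delta$. By Jensen's inequality, the resulting $C^1$ function satisfies $\varphi^\delta\ge\varphi$ and $\partial_t\varphi^\delta\ge\|\nabla_z\varphi^\delta\|_*^q/q$.

For $t_2<t_1$, the function $V-\varphi^\delta-\delta/(t_2-t)$ attains its maximum on $[0,t_2)\times\R^m$. A maximum at $t>0$ would give a supergradient of $V$ that violates \eqref{eq:hj}. So the maximum is at $t=0$, and for $t<t_2$,
\[
V(t,z_0)-\varphi^\delta(t,z_0)-\delta/(t_2-t)\le Q_{t_1}\ell(z_0)+\eta.
\]
Let $\delta\to0$, then $t,t_2\uparrow t_1$, and then $\eta\to0$. This gives $V(t_1,z_0)\le Q_{t_1}\ell(z_0)$, and so \eqref{eq:wave} holds for small $\theta$.
\end{proof}

\begin{proof}[Proof of the formulas in Theorem~\ref{thm:main}]
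By \eqref{eq:wave}, $\rho_{Q_{T(\theta)}\ell}(G)=r+(br+c)J_b(\theta)$. Since $Q_t\ell\ge\ell$, we get $v\ge0$. Taking a point mass for $G$ gives $b\min\ell+c\ge0$.

We first check that times $t\ge T(\infty)$ can be omitted from \eqref{eq:dual}. They exist only if $b>0$ and $p<\infty$. Choose $y$ with $b\ell(y)+c>0$. For $t>T(\infty)$,
\[
Q_t\ell(z)\ge\ell(y)+(b\ell(y)+c)J_b(\theta)-k_{t-T(\infty)}(\|y-\theta a-z\|)\longrightarrow\infty\qquad(\theta\to\infty).
\]
At $t=T(\infty)$, the objective in \eqref{eq:dual} is at least its limit from the left. Therefore the worst-case loss at an intercept $s$ equals
\begin{equation}\label{eq:fixeds}
\inf_{\theta>0}\Big\{H(\theta)+e^{b\theta}\big(\E^G[\ell(Z-s+\theta a)]-r\big)\Big\},
\qquad H(\theta)=k_{T(\theta)}(\eps)+r+\frac vqJ_b(\theta).
\end{equation}
Minimizing over $s$ gives $U_\eps(G)=\inf H$.

For $p=\infty$, the infimum of $H$ is attained at $\theta^*=\eps$. For $p<\infty$,
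\[
H'(\theta)=\frac{e^{b\theta}}{q}\Big(v-\frac{\eps^p}{J_{(q-1)b}(\theta)^p}\Big).
\]
If $\theta^*$ exists, $H$ strictly decreases before it and strictly increases after it. Then
\[
H(\theta^*)=r+vJ_{qb}(\theta^*),\qquad e^{(q-1)b\theta^*}=1+(q-1)b\eps v^{-1/p},
\]
which gives \eqref{eq:value}. Otherwise $H$ is decreasing. Its limit is $-c/b$ if $b<0$, is $r+k_{T(\infty)}(\eps)$ if $b>0$ and $v=0$, and is $r$ if $b=v=0$. These values agree with \eqref{eq:value} too.

Finally, suppose $v>0$ and $\theta^*$ exists. If $s-\theta^*a$ is nominally optimal, then \eqref{eq:fixeds} equals $H(\theta^*)$. Conversely, suppose \eqref{eq:fixeds} equals $H(\theta^*)$. Its second term is nonnegative, so every minimizing sequence converges to $\theta^*$. Fatou's lemma then gives $\E^G[\ell(Z-s+\theta^*a)]=r$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:3}}

In the necessity proofs we normalize $\min\ell=0$ and write $M$ for the compact set $\{\ell=0\}$.

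\begin{lemma}\label{lem:c}
Under the conditions of Theorem~\ref{thm:main}, $c\ge0$. If $c=0$, then $a=0$, $b>0$ and $p<\infty$.
\end{lemma}
\begin{proof}
We saw above that $b\min\ell+c\ge0$. If $c=0$, then $Q_{T(\theta)}\ell\ge\ell$ vanishes on $M-\theta a$. So $M-\theta a\subseteq M$, and $a=0$. By Lemma~\ref{lem:mv}(a), $\ell$ has a nonzero supergradient, so \eqref{eq:pde} gives $b>0$. If $p=\infty$, the vanishing of $Q_t\ell$ on $M$ would put a neighborhood of $M$ inside $M$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Each listed loss is differentiable except at convex kinks, where it has no supergradient. At the other points \eqref{eq:pde} holds: by definition in case (a), and with $a=c=0$ and $b=\pm p^q/q$ in cases (b) and (c). This proves sufficiency.

Conversely, assume \eqref{eq:pde} and \eqref{eq:wave}, and put $h=b\ell+c$. Since $q>1$, the supergradients are locally bounded, so $\ell$ is locally Lipschitz by Lemma~\ref{lem:mv}(a). At a local maximum, $0$ is a supergradient, and so $h=0$ there. Thus $\ell$ has no local maximum in $\{h>0\}$. On each component of this set, $\ell$ is therefore first strictly decreasing and then strictly increasing, and either part may be empty. On these two parts, $\ell'=\xi_-(h)$ and $\ell'=\xi_+(h)$ respectively. This holds almost everywhere, and hence everywhere because $h$ is continuous. By Lemma~\ref{lem:c}, there are three cases.

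\emph{Case 1: $c>0$ and $b\ge0$.} Then $\{h>0\}=\R$. Both parts are nonempty because the minimum is attained. So $\ell$ is a translate of $\ell_{a,b,c}$.

\emph{Case 2: $c=0$, $a=0$ and $b>0$.} Then $\{h>0\}=\R\setminus M$. A bounded component would contain a local maximum, so $M$ is an interval. Off $M$, the function $\ell^{1/p}$ has slope $\pm(qb)^{1/q}/p$. This gives (b).

\emph{Case 3: $c>0$ and $b<0$.} Now $T(\theta)$ grows exponentially. For $z_0\in M$ and any $y$,
\[
\ell(y)\le cJ_b(\theta)+k_{T(\theta)}(|y-z_0+\theta a|)\longrightarrow-c/b\qquad(\theta\to\infty).
\]
So $h\ge0$ everywhere. Suppose $a>0$. To the right of $z_0$ we have $\ell'=\xi_+(h)\ge(qa)^{p-1}$ until $h$ vanishes. This happens at a finite point $z_1$, where $\ell$ is maximal. Every $\xi\in[0,(qa)^{p-1}]$ is then a supergradient at $z_1$, which contradicts \eqref{eq:pde}. The case $a<0$ is symmetric, so $a=0$.

On each component of $\{h>0\}$, the bounded function $h^{1/p}$ has a slope $C>0$ and then the slope $-C$, with $C$ independent of the component. So the components are bounded, and $h^{1/p}=C\dist(\cdot,K)$ with $K=\{h=0\}$. This gives (c).

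The last assertion follows from \eqref{eq:value}, which is affine in $\eps$ only if $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
The supergradients of $\ell_\Delta$ are the vertices $\xi_i$. So for the norm $\|\cdot\|_B$, equation \eqref{eq:pde} holds with $(a,b,c)=(a_B,0,C_p(B)^q/q)$. Theorem~\ref{thm:main} gives \eqref{eq:simplex} and the intercept correction. For $p=\infty$, the loss $(e^{\lambda\ell_\Delta}-1)/\lambda$ satisfies \eqref{eq:pde} with $(a,b,c)=(a_B,\lambda C_p(B),C_p(B))$. This proves sufficiency.

Now let $\ell$ be exact in regression. Write $Q_t^B$ for the operator of the norm $\|\cdot\|_B$, and from here on let $(a_B,b_B,c_B)$ denote the constants of $\ell$ in Theorem~\ref{thm:main}.

\emph{Step 1: removing $b_B$.} For small $t$ we have $Q^B_t\ell=\kappa_B(t)\ell(\cdot+\tau_B(t))+\gamma_B(t)$. The map $(\kappa_B,\tau_B,\gamma_B)$ is smooth, with value $(1,0,0)$ and derivative $(b_B,a_B,c_B)$ at $t=0$. By \eqref{eq:rules}, $Q_u^{B'}Q_t^B\ell$ is equivalent to $\ell$, with translation and additive constant
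\[
\tau_B(t)+\tau_{B'}\big(u\kappa_B(t)^{q-1}\big),\qquad
\gamma_B(t)+\kappa_B(t)\gamma_{B'}\big(u\kappa_B(t)^{q-1}\big).
\]
Sup-convolutions commute, and these parameters are unique by Lemma~\ref{lem:stab}. So both expressions are unchanged when $(B,t)$ and $(B',u)$ are exchanged. Their mixed derivatives at $t=u=0$ give
\begin{equation}\label{eq:comm}
(q-1)(b_Ba_{B'}-b_{B'}a_B)=0,\qquad b_Bc_{B'}=b_{B'}c_B.
\end{equation}

In case (a), suppose $b_{B'}\ne0$ for some $B'$. By \eqref{eq:comm} and \eqref{eq:pde}, we have $N_B(\xi)^q=(b_B/b_{B'})N_{B'}(\xi)^q$ for all $B$ and all supergradients $\xi$. There are two linearly independent supergradients $\xi,\xi'$. Otherwise, as $m\ge2$, Lemma~\ref{lem:mv}(a) would make $\ell$ constant along some direction, and $M$ would be unbounded. The ratio $N_B(\xi')/N_B(\xi)$ thus does not depend on $B$. But it tends to infinity along $nB$ if $B^\top\xi=0\ne B^\top\xi'$. Hence $b_B=0$ for all $B$. Put $f=\ell$ and $\Omega=\R^m$.

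In case (b), $c_B>0$ by Lemma~\ref{lem:c}, and $\lambda=b_B/c_B$ does not depend on $B$ by \eqref{eq:comm}. On $\Omega=\{1+\lambda\ell>0\}$, put $f=\lambda^{-1}\log(1+\lambda\ell)$, or $f=\ell$ if $\lambda=0$. Its supergradients are those of $\ell$ divided by $1+\lambda\ell$.

In both cases, the set $\Gamma$ of all supergradients of $f$ on $\Omega$ satisfies
\begin{equation}\label{eq:gamma}
N_B(\xi)^q/q=\ip{a_B}{\xi}+c_B\qquad\text{for all }\xi\in\Gamma\text{ and all }B,\qquad c_B>0.
\end{equation}
Thus $0\notin\Gamma$. Moreover, each ray from the origin meets $\Gamma$ at most once, because a convex function on $[0,\infty)$ that vanishes at $0$ takes a positive value at most once.

\emph{Step 2: $\Gamma$ is affinely independent.} Otherwise, take a minimal affinely dependent subset. It splits into disjoint sets $I$ and $I'$ with $\sum_I\mu_\xi\xi=\sum_{I'}\mu_\xi\xi$, where the weights $\mu_\xi$ are positive and sum to one on each set. By \eqref{eq:gamma}, $\sum_I\mu_\xi N_B(\xi)^q=\sum_{I'}\mu_\xi N_B(\xi)^q$ for every $B$. Let $B$ have first column $ne$ and all other columns zero. Dividing by $n^q$ and letting $n\to\infty$ gives
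\begin{equation}\label{eq:mom}
\sum_{\xi\in I}\mu_\xi|\ip{e}{\xi}|^q=\sum_{\xi\in I'}\mu_\xi|\ip{e}{\xi}|^q\qquad\text{for all }e\in\R^m.
\end{equation}

Suppose $q>1$. If $\ip{e}{\cdot}$ is constant on $I$, then \eqref{eq:mom} is an equality in Jensen's inequality for $I'$. So $\ip{e}{\cdot}$ takes the same constant value on $I'$. Hence $I'$ lies in the affine hull of $I$, and minimality gives $|I'|=1$. By symmetry $|I|=1$, so $I=I'$, a contradiction.

Suppose $q=1$. By \eqref{eq:mom} and the equality of the means, $\ip{e}{\cdot}\ge0$ on $I$ if and only if $\ip{e}{\cdot}\ge0$ on $I'$. So $I$ and $I'$ generate the same convex cone. Let $k\ge1$ be its dimension. Minimality gives $|I|+|I'|\le k+2$. If the cone contains a line, then both sets are linearly dependent, so $|I|,|I'|\ge k+1$, which is impossible. Otherwise the cone has an extreme ray. That ray contains a point of $I$ and a point of $I'$, which is also impossible.

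\emph{Step 3: identifying $f$.} Since $\Gamma$ is finite, Lemma~\ref{lem:mv} shows that $f$ is Lipschitz and convex on every open ball in $\Omega$. But $f\to\infty$ at any boundary point of $\Omega$. Considering the largest open ball in $\Omega$ centered at a point of $M$ shows that $\Omega=\R^m$.

So $f$ is convex with gradients in $\Gamma$, and therefore $f(z)=\max_{\xi\in\Gamma}\{\ip{\xi}{z}-\gamma_\xi\}$ for some constants $\gamma_\xi$. Its set of minimizers is nonempty and compact, so the origin is interior to the convex hull $\Delta$ of $\Gamma$. Thus $\Delta$ is a simplex with $m+1$ vertices. There are $z_0$ and $\gamma$ with $\gamma_\xi=\ip{\xi}{z_0}+\gamma$ on $\Gamma$, and $\gamma=0$ because $\min f=0$. Hence $f=\ell_\Delta(\cdot-z_0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:p1}]
Let $\ell^\lambda(z)=\sup_y\{\ell(y)-\lambda\|y-z\|\}$. It is identically infinite for $\lambda<\Lambda$, finite for $\lambda>\Lambda$, and $\lambda$-Lipschitz whenever it is finite. By \eqref{eq:BM},
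\[
U_\eps(G)=\inf_{\lambda\ge0,\,s}\{\lambda\eps+\E^G[\ell^\lambda(Z-s)]\}.
\]
If $\ell$ is $\Lambda$-Lipschitz, then $\ell^\lambda=\ell$ for $\lambda\ge\Lambda$. This proves sufficiency and the formula.

Let $\ell$ be exact, with $\min\ell=0$. Then $\Lambda<\infty$. Fix $\lambda'>\Lambda$ and $\eps>0$, and put $L=\lambda'\eps+\ell^{\lambda'}(0)+1$. Near $\delta_0$ we have $G(\{0\})\ge1/2$ and $\rho_\ell(G)\le U_\eps(G)<L$. So the infima defining these values can be restricted to the compact sets
\[
\{s:\ell(-s)\le2L\},\qquad \{(\lambda,s):\lambda\eps+\tfrac12\ell^\lambda(-s)\le L\}.
\]
The corresponding functions $\lambda\eps+\ell^\lambda(\cdot-s)$ form a compact family. Indeed, they are uniformly Lipschitz, and $\lambda\mapsto\ell^\lambda(z)$ is convex and lower semicontinuous, hence continuous where it is finite.

Lemma~\ref{lem:tangent} gives $\ell^\lambda=\kappa\ell(\cdot+\tau)+\gamma$ with $\lambda\le L/\eps$. Since $\ell^\lambda\ge\ell$ and $\ell$ is coercive, $\kappa>0$. So $\ell$ is $(\lambda/\kappa)$-Lipschitz, and $\ell\le\kappa\ell+\lambda\|\tau\|+\gamma$. As $\ell$ is unbounded, $\kappa\ge1$. Thus $\ell$ is $(L/\eps)$-Lipschitz. Let $\eps\to\infty$ and then $\lambda'\downarrow\Lambda$.
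\end{proof}

\subsection{Proofs of Section~\ref{sec:4}}

Step 1 below adapts the argument for the convexity of entire solutions of the eikonal equation; compare \citet{CC10}, and \citet{JC23} for this equation on the Wasserstein space. Step 2 is related to the ``collapse to the mean'' of \citet{BKMS21}.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Assume \eqref{eq:maxmin}. Since $\inf\ell=\rho_\ell(\delta_0)$ is finite, we may take $\inf\ell=0$. Regard $\rho=\rho_\ell$ as a function on $L^p$ over an atomless probability space. It is nonnegative, $C$-Lipschitz, law-invariant, and unchanged by adding constants.

\emph{Step 1: $\rho$ is convex on $L^p$.} Fix $Z,V\in L^p$. Using comonotone couplings in \eqref{eq:maxmin}, choose $W_n$ with $\|W_n\|_p\le n$ and $\rho(Z+W_n)\ge\rho(Z)+Cn-1/n$. The Lipschitz bound gives $\|W_n\|_p\to\infty$ and
\[
\rho(Z+V)+\rho(Z-V)-2\rho(Z)\ge-\tfrac2n-C\big(\|W_n+V\|_p+\|W_n-V\|_p-2\|W_n\|_p\big).
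\]
The right side tends to zero because $L^p$ is uniformly smooth. So $\rho$ is midpoint convex and continuous, and hence convex.

\emph{Step 2: $\ell$ is coercive.} For an event $A$ of probability $1/2$, let $g(x)=\rho(x1_A)$. This function is convex and even, does not depend on $A$, and has $g(0)=0$. If $g\equiv0$, the closed convex set $\{\rho=0\}$ contains the closed linear span of all such $1_A$. That span contains the constants and the differences of indicators of disjoint events of probability $1/n$, for every $n\ge2$. So it is all of $L^p$, which contradicts $C>0$. Hence $g$ is coercive, and so is $\ell\ge2g-\ell(0)$.

\emph{Step 3: $\ell$ is convex.} Let $z_-\le z_+$ be the smallest and largest minimizers of $\ell$, and put $G_*=(\delta_{z_-}+\delta_{z_+})/2$. Then $\E^{G_*}[\ell(Z-s)]=0$ only for $s=0$. By Step 1, the function
\[
g_w(x)=w^{-1}\rho\big((1-w)G_*+w\delta_x\big)
\]
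is convex in $x$, and $g_w\le\ell$. Let $s_w$ be an optimal intercept for this mixture. Coercivity and lower semicontinuity give $s_w\to0$ as $w\downarrow0$. Hence $\liminf g_w(x)\ge\liminf\ell(x-s_w)\ge\ell(x)$. So $\ell$ is a pointwise limit of convex functions.

\emph{Step 4: conclusion.} We have $\ell(z)\le C'(1+|z|^p)$ for some $C'$. Otherwise, choose $|z_n|\to\infty$ with $\ell(z_n)\ge2^n|z_n|^p$, and put masses proportional to $2^{-n}|z_n|^{-p}$ at the points $2z_n$. This law is in $\M_p(\R)$. It has $\rho_\ell=\infty$, because $\ell(2z_n-s)\ge\ell(z_n)$ for each $s$ and large $n$.

For a convex coercive loss with this growth, Markov's inequality shows that all $G\in\B_p(G_0,\eps)$ have their optimal intercepts in one compact interval. On this interval, $\E^G[\ell(Z-s)]$ is finite, convex and continuous in $s$, and affine in $G$. The minimax theorem of \citet{F53} therefore identifies the left side of \eqref{eq:maxmin} with $U_\eps(G_0)$. So $\ell$ is exact with an additive formula, and Theorem~\ref{thm:one} shows that it is equivalent to a check loss. The converse follows from the same minimax identity and \eqref{eq:value}.
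\end{proof}

\end{document}
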